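\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\bch}{\partial\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\SC}{\mathcal S}
\newcommand{\pl}{\mathit{pl}}
\newcommand{\ii}{\sqrt{-1}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of Series' theorem\\ on small bending}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Series proved that if $\mu$ and $\nu$ fill up a surface, then
quasifuchsian groups with bending measures $\theta\mu$ and $\theta\nu$
converge, as $\theta\to0$, to the Fuchsian group which minimises
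$l_\mu+l_\nu$. We give a short proof, valid for all surfaces of finite
type and all measured laminations, which also gives her theorems on
diagonal limits and on divergence. Compactness comes from a single
inequality between the length of a simple closed curve and the bending
along it.

\medskip
\noindent{\small AMS classification numbers: 30F40, 20H10, 32G15.}
\end{abstract}

\section{Introduction}

A quasifuchsian group is Fuchsian exactly when the boundary of its
convex core is not bent. A theorem of Series~\cite{S} describes the
behaviour of the group as the bending tends to zero. Our purpose is to
give a short and elementary proof of that theorem.

Let $S$ be a hyperbolic surface of finite type. The convex core of a
quasifuchsian group $G\in\QF(S)$ has two sides, bent along measured
laminations $\pl^+(G)$ and $\pl^-(G)$. We write $G(\mu,\nu)$ for any
group with $\pl^+=\mu$ and $\pl^-=\nu$; no uniqueness is assumed. The
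pair $\mu,\nu$ \emph{fills up} $S$ if $i(\xi,\mu)+i(\xi,\nu)>0$ for
every non-zero measured lamination $\xi$. The groups to be studied exist
by the following result of Bonahon and Otal~\cite{BO}, see
also~\cite[Theorem 2]{B}.

\begin{thm}\label{thm:BO}
If $\mu,\nu$ fill up $S$, then a group $G(\theta\mu,\theta\nu)$ exists
for all sufficiently small $\theta>0$.
\end{thm}

Their limit is described by a theorem of Kerckhoff~\cite{K3} about the
Teichm\"uller space $\F$ of $S$, which we identify with the space of
Fuchsian groups. For the formulation below, see also the proof
of~\cite[Proposition 3]{B}.

\begin{thm}\label{thm:K}
Let $\mu,\nu$ be measured laminations, not both zero. If they fill up
$S$, then the length function $l_\mu+l_\nu$ has exactly one critical
point $M(\mu,\nu)\in\F$, which is its minimum. Otherwise it has no
critical point.
\end{thm}

Here is the main result of~\cite{S}, Theorems 1.2 and 1.4 there. (Our
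references to~\cite{S} use the numbering of the arXiv version.)

\begin{thm}[Series]\label{thm:series}
If $\mu,\nu$ fill up $S$, then $G(\theta\mu,\theta\nu)\to M(\mu,\nu)$ as
$\theta\to0$.
\end{thm}

It costs nothing to let the laminations vary, and we shall prove the
following statement. Part~(1) is the diagonal limit
theorem~\cite[Theorem 1.7]{S}, and Theorem~\ref{thm:series} is its
special case $\mu_n=\mu$, $\nu_n=\nu$.

\begin{thm}\label{thm:main}
Let $G_n=G(\theta_n\mu_n,\theta_n\nu_n)$, where $\theta_n>0$,
$\theta_n\to0$ and $(\mu_n,\nu_n)\to(\mu,\nu)\ne(0,0)$.
\begin{enumerate}
\item[(1)] If $\mu,\nu$ fill up $S$, then $G_n\to M(\mu,\nu)$.
\item[(2)] If they do not, then no subsequence of $G_n$ converges
algebraically.
\end{enumerate}
\end{thm}

Theorems 1.6 and 1.5 of~\cite{S} follow at once. In both, $\mu$ and
$\nu$ fill up $S$.

\begin{cor}\label{cor:div}
If $\theta_n,\theta_n'\to0$ and $\theta'_n/\theta_n$ tends to $0$ or
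$\infty$, then no subsequence of $G(\theta_n\mu,\theta'_n\nu)$ converges
algebraically.
\end{cor}

\begin{cor}\label{cor:line}
The closure of the pleating variety
$\{G(\theta\mu,\theta'\nu):\theta,\theta'>0\}$ meets $\F$ exactly in the
line of minima $\{M(\mu,t\nu):t>0\}$.
\end{cor}

The difficulty in these results is to show that the groups do not
diverge. Series does this by comparing upper and lower bounds for the
thickness of the convex core. For irrational laminations she first
bounds the injectivity radius, and then the weights and lengths of the
branches of thin train tracks; diagonal limits need a further analysis
of these tracks. Theorem~\ref{thm:series} can now also be obtained by
combining Bonahon's construction of groups near $\F$~\cite{B} with the
theorem that a non-Fuchsian group is determined by its bending measures,
due to Dular and Schlenker~\cite{DS} for closed surfaces and to
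Dular~\cite{D} in general. That route rests on much deeper results,
among them Lecuire's properness theorem for the bending map.

We keep Series' idea of comparing two bounds for the thickness, but
apply it so as to bound the length of each simple closed curve directly.
Let $\SC$ be the set of homotopy classes of essential non-peripheral
simple closed curves. Let $l_{\gamma^*}$ be the length of the geodesic
representing $\gamma$ in $\HH^3/G$, and put
\[
 b(\gamma)=i(\gamma,\pl^+)+i(\gamma,\pl^-),\qquad
 \sigma(G)=\inf_{\alpha\in\SC}b(\alpha).
\]

\begin{prop}\label{prop:key}
There is a constant $K$, depending only on the topology of $S$, with the
following property. If $G\in\QF(S)$ is not Fuchsian, and $\gamma\in\SC$
satisfies $b(\gamma)\le1/K$ and $l_{\gamma^*}\ge2$, then
\[
 \sigma(G)\le K\Bigl(\frac{b(\gamma)}{l_{\gamma^*}}+b(\gamma)^2\Bigr).
\]
\end{prop}

In Theorem~\ref{thm:main}(1), both $\sigma(G_n)$ and $b(\gamma)$ are of
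order $\theta_n$, so $l_{\gamma^*}$ stays bounded. The reason for the
inequality is as follows. The \emph{average} thickness of the core along
$\gamma$ is at most a constant times the right hand side. On the other
hand, \emph{every} point of $\gamma$ lies on a non-peripheral loop of
bounded length. This loop is bent by at least $\sigma(G)$, which forces
the core to have thickness at least a constant times $\sigma(G)$ at that
point. No train tracks or injectivity radius bounds are needed, and
rational and irrational laminations are treated together.

Several ingredients have precedents. Lemma~\ref{lem:upper} is an
averaged form of~\cite[Proposition 5.1]{S}. Lemma~\ref{lem:lower} is a
variant of~\cite[Proposition 6.1]{S} and of the more precise bounds on
bending in terms of thickness due to Bridgeman and Tee~\cite{BT}. The
bending of short loops is used in~\cite[Propositions 6.6 and 7.3]{S}.
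Bonsante and Schlenker~\cite[\S4]{BS} obtain length bounds from the
width of the convex core in anti-de Sitter geometry. The identification
of the limit by bending from both sides follows~\cite[\S3]{S} and
\cite[Proposition 6]{B}. What we add is the combination of an averaged
upper bound with a lower bound valid at every point. All these lemmas
are proved below, and no result of~\cite{S} is used.

Section~\ref{sec:prelim} lists the standard facts we need. In
Section~\ref{sec:iden} we identify the limit and deduce
Theorem~\ref{thm:main} and its corollaries from
Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasifuchsian groups}

The surface $S$ is oriented, of finite type and of negative Euler
characteristic. We exclude the thrice punctured sphere, which carries no
measured laminations. A point of $\QF=\QF(S)$ is the conjugacy class of
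a discrete faithful representation $\rho:\pi_1(S)\to PSL(2,\CC)$, with
image $G$, whose limit set is a Jordan curve and whose parabolic
elements are exactly the peripheral ones. The two components
$\Omega^\pm$ of the regular set are $G$-invariant. A sequence in $\QF$
converges to a point of $\QF$ if and only if the squared trace of each
element of $\pi_1(S)$ converges to its value at that point.

\subsection{Geodesic laminations}

Let $\ML$ be the space of compactly supported measured geodesic
laminations on $S$. The length $l_\xi(p)$ is continuous on
$\ML\times\F$. The intersection number is continuous on $\ML\times\ML$,
and $i(\gamma,\cdot)$ is continuous for every closed curve $\gamma$. For
fixed $p\in\F$ the set $\{\xi\in\ML:l_\xi(p)=1\}$ is compact. The
lengths $l_\gamma$, $\gamma\in\SC$, determine a point of $\F$, and a
subset of $\F$ on which each of them is bounded is relatively compact.
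See~\cite{K1,K2,PH}.

\subsection{The convex hull boundary and bending measures}
\label{sec:hull}

Our reference here is~\cite{EM}. Let $G\in\QF$ be non-Fuchsian and let
$\C\subset\HH^3$ be the convex hull of its limit set. The boundary of
$\C$ has two components $\bch^\pm$. A support plane at a point of
$\bch^\pm$ bounds an open half-space which misses $\C$ and whose disk at
infinity lies in $\Omega^\pm$. In its path metric $\bch^\pm$ is a
hyperbolic plane, and $\bch^\pm/G$ defines a point $p^\pm(G)\in\F$. The
complement of the bending lamination is a dense union of flat pieces, on
each of which the support plane is unique.

The bending measure of a transverse arc is defined as an infimum of sums
of exterior angles between successive support planes
(see~\cite[\S1.11]{EM}, or the summary in~\cite[\S2.2]{BCS}). Using the
trivial subdivision of the arc gives:

\medskip
\noindent$(*)$\quad\emph{Let $\kappa$ be a geodesic arc on $\bch^\pm$
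with endpoints in flat pieces. Suppose that any two support planes at
points of $\kappa$ coincide or meet at an exterior angle at most
$\psi<\pi/2$. Then the bending measure of $\kappa$ is at most $\psi$.}
\medskip

For a non-trivial non-peripheral $\gamma\in\pi_1(S)$, let
$\tilde\gamma^*$ be the axis of $\rho(\gamma)$ in $\HH^3$ and
$\tilde\gamma^\pm$ its axis in the path metric of $\bch^\pm$. The
corresponding closed geodesics $\gamma^*$, $\gamma^\pm$ have lengths
$l_{\gamma^*}\le l_{\gamma^\pm}=l_\gamma(p^\pm)$. The bending measure of
$\gamma^\pm$ is $i(\gamma,\pl^\pm)$, and no homotopic transverse loop
has smaller measure.

For Corollary~\ref{cor:line} only, we need the theorem of Keen and
Series~\cite{KS} that $\pl^\pm:\QF\to\ML$ is continuous, where
$\pl^\pm=0$ on $\F$.

\subsection{Twisting and bending}\label{sec:bend}

For $\xi\in\ML$, $p\in\F$ and a closed geodesic $\gamma$ on $p$, put
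\[
 D_\gamma(\xi,p)=\int_\gamma\cos\phi\;d\xi ,
\]
where $\phi\in(0,\pi)$ is the anticlockwise angle from $\gamma$ to the
leaf of $\xi$ which crosses it. For $\gamma\in\SC$, let
$\partial/\partial t_\gamma$ be the vector field of the left
Fenchel--Nielsen twist about $\gamma$. The function $l_\xi$ is smooth,
it is convex along twist paths, and the cosine formula
gives~\cite{K1,K2}
\begin{equation}\label{eq:cos}
 \frac{\partial l_\xi}{\partial t_\gamma}(p)=-D_\gamma(\xi,p).
\end{equation}
When differentiable convex functions converge to a differentiable
function, their derivatives converge. So $D_\gamma$ is continuous on
$\ML\times\F$. The vectors $\partial/\partial t_\gamma$, $\gamma\in\SC$,
span every tangent space of $\F$ (\cite{W}, see
also~\cite[Theorem 3.5]{K3}).

The group $G$ is recovered by bending $p^+$ along $\pl^+$, and also by
bending $p^-$ along $\pl^-$ in the opposite direction. We recall the
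formula for this~\cite[Chapter 3]{EM}. In the upper half-space model,
let $\HH^2$ be the half-plane over $\RR$ and $o$ the point at height $1$
over $0$. Put
\[
 a(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
 X(\phi)=\frac12\begin{pmatrix}\cos\phi&-\sin\phi\\
 -\sin\phi&-\cos\phi\end{pmatrix}.
\]
Then $\exp(\ii sX(\phi))$ is a rotation by $s$ about the geodesic of
$\HH^2$ through $o$ which makes an angle $\phi$ with the vertical.

Fix one of the two sides, write $l=l_{\gamma^\pm}$, and choose a base
point on $\tilde\gamma^\pm$ lying in a flat piece. Conjugate $G$ so that
the base point is $o$, the flat piece lies in $\HH^2$ with the standard
orientation, and $\tilde\gamma^\pm$ leaves $o$ vertically upwards.
Parametrise $\tilde\gamma^\pm$ by arc length $t$ from $o$. Let $\beta$
be the bending measure on $[0,l]$ and $\phi(t)$ the angle of the leaf at
$t$. Cut $[0,l]$ into short intervals. For each interval of positive
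mass $b_j$, choose in it a point $t_j$ of the lamination, and put
$R_j=\exp(\pm\ii b_jX(\phi(t_j)))$. As the mesh tends to zero,
\begin{equation}\label{eq:prod}
 a(t_1)\,R_1\,a(t_2-t_1)\,R_2\cdots R_k\,a(l-t_k)\longrightarrow A,
\end{equation}
where $A\in SL(2,\CC)$ represents $\rho(\gamma)$. We label the sides so
that the sign in $R_j$ is that of $\bch^\pm$; all that matters is that
the two signs are opposite. If $\gamma^\pm$ is itself a leaf, we take
any base point on it, and then $\beta=0$ and $A=a(l)$.

\section{Identification of the limit}\label{sec:iden}

We first expand~\eqref{eq:prod}, with an error term which does not
depend on the geometry of $p^\pm$. The first order term in the trace is
the usual cosine formula for bending, compare~\cite{Ko}.

\begin{lemma}\label{lem:expand}
In the notation of Section~\ref{sec:bend}, suppose that
$b=i(\gamma,\pl^\pm)\le1/10$. Let $T$ be the trace of $A$. Then
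\begin{gather}
 \bigl|\,T-2\cosh(l/2)\mp\ii\sinh(l/2)\,D_\gamma(\pl^\pm,p^\pm)\bigr|
 \le2b^2e^{l/2},\label{eq:trace}\\
 |A_{12}|+|A_{21}|\le e^{l/2}\Bigl(\frac12\int_0^l
 (e^{-t}+e^{t-l})\,d\beta(t)+2b^2\Bigr).\label{eq:off}
\end{gather}
Moreover $\operatorname{Re}T\ge0.98\,e^{l/2}$ and $l\le l_{\gamma^*}+2$.
\end{lemma}

\begin{proof}
In the operator norm, $\|X(\phi)\|=1/2$ and $\|a(t)\|=e^{t/2}$ for
$t\ge0$. Expand each $R_j$ in~\eqref{eq:prod} as a power series. Since
$\sum b_j=b$, the terms of total degree at least two in the $b_j$ have a
sum of norm at most $e^{l/2}(e^{b/2}-1-b/2)\le b^2e^{l/2}$. The terms of
degree one form a Riemann sum for
$\pm\ii\int a(t)X(\phi(t))a(l-t)\,d\beta(t)$. Hence
\[
 A=a(l)\pm\frac{\ii}{2}\int_0^l
 \begin{pmatrix}e^{l/2}\cos\phi&-e^{t-l/2}\sin\phi\\
 -e^{l/2-t}\sin\phi&-e^{-l/2}\cos\phi\end{pmatrix}d\beta(t)+E,
\]
with $\|E\|\le b^2e^{l/2}$. This gives \eqref{eq:trace} and
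\eqref{eq:off}. From~\eqref{eq:trace} we get
$\operatorname{Re}T\ge(1-2b^2)e^{l/2}\ge0.98\,e^{l/2}$. Since
$|T|\le2e^{l_{\gamma^*}/2}$, it follows that $l\le l_{\gamma^*}+2$.
\end{proof}

The trace of $\rho(\gamma)$ is defined up to sign, and $T$ is the value
with positive real part. So when the lemma applies to both sides, it
gives two expansions of the same number.

\begin{prop}\label{prop:iden}
Let $G_n$ be as in Theorem~\ref{thm:main}. Suppose that for each
$\gamma\in\SC$ the lengths $l_{\gamma^*}(G_n)$ are bounded. Then a
subsequence of $G_n$ converges to a point $p\in\F$ which is critical for
$l_\mu+l_\nu$.
\end{prop}

\begin{proof}
For any fixed non-trivial non-peripheral $\gamma$ we have
$i(\gamma,\pl^\pm(G_n))=O(\theta_n)$, so Lemma~\ref{lem:expand} applies
to both sides when $n$ is large. Write $p_n^\pm=p^\pm(G_n)$ and
$l_n^\pm=l_\gamma(p_n^\pm)$. For $\gamma\in\SC$, the inequality
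$l_n^\pm\le l_{\gamma^*}(G_n)+2$ shows that $l_n^\pm$ is bounded. After
passing to a subsequence, the $p_n^\pm$ therefore converge to points
$p_\infty^\pm\in\F$.

Now $l_n^\pm$ is bounded for every $\gamma$, simple or not, and by
\eqref{eq:trace} the trace $T_n$ of $\gamma$ in $G_n$ satisfies
\begin{align*}
 T_n&=2\cosh(l_n^+/2)+\ii\theta_n\sinh(l_n^+/2)\,D_\gamma(\mu_n,p_n^+)
 +O(\theta_n^2)\\
 &=2\cosh(l_n^-/2)-\ii\theta_n\sinh(l_n^-/2)\,D_\gamma(\nu_n,p_n^-)
 +O(\theta_n^2).
\end{align*}
Letting $n\to\infty$, we see that $p_\infty^+$ and $p_\infty^-$ have the
same lengths, so they are the same point $p$, and that
$T_n\to2\cosh(l_\gamma(p)/2)$. Peripheral elements have trace $\pm2$
throughout. Thus $G_n\to p$.

Finally let $\gamma\in\SC$. Equate the imaginary parts of the two
expansions, divide by $\theta_n$ and let $n\to\infty$. This gives
$D_\gamma(\mu,p)+D_\gamma(\nu,p)=0$. By~\eqref{eq:cos}, the differential
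of $l_\mu+l_\nu$ at $p$ vanishes on every $\partial/\partial t_\gamma$,
and these vectors span the tangent space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Fix $p_0\in\F$. The function $i(\xi,\mu)+i(\xi,\nu)$ is positive on
the compact set $\{\xi:l_\xi(p_0)=1\}$. By continuity there is $c_0>0$
such that, for all large $n$,
\[
 i(\alpha,\mu_n)+i(\alpha,\nu_n)\ge c_0\,l_\alpha(p_0)
 \qquad\text{for all }\alpha\in\SC.
\]
Since $p_0$ has a shortest closed geodesic, $\sigma(G_n)\ge c\,\theta_n$
for some $c>0$ and all large $n$.

Fix $\gamma\in\SC$, and choose $I$ with
$i(\gamma,\mu_n)+i(\gamma,\nu_n)\le I$ for all $n$. For large $n$,
Proposition~\ref{prop:key} says that either $l_{\gamma^*}(G_n)<2$ or
\[
 c\le K\Bigl(\frac{I}{l_{\gamma^*}(G_n)}+\theta_nI^2\Bigr).
\]
Hence $l_{\gamma^*}(G_n)\le\max(2,2KI/c)$ for all large $n$. By
Proposition~\ref{prop:iden} and Theorem~\ref{thm:K}, every subsequence
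of $G_n$ has a further subsequence converging to $M(\mu,\nu)$. So
$G_n\to M(\mu,\nu)$.

(2) Along an algebraically convergent subsequence, each $l_{\gamma^*}$
is bounded. Proposition~\ref{prop:iden} then gives a critical point of
$l_\mu+l_\nu$, so $\mu,\nu$ fill up $S$ by Theorem~\ref{thm:K}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:div} and~\ref{cor:line}]
If $\theta'_n/\theta_n\to0$, apply Theorem~\ref{thm:main}(2) with
$\mu_n=\mu$ and $\nu_n=(\theta'_n/\theta_n)\nu$. The limiting pair
$\mu,0$ does not fill up $S$, because $i(\mu,\mu)=0$. The case
$\theta'_n/\theta_n\to\infty$ is symmetric. This proves
Corollary~\ref{cor:div}.

Each $M(\mu,t\nu)$ is the limit of the groups $G(\theta\mu,\theta t\nu)$,
which exist by Theorem~\ref{thm:BO}. Conversely, suppose that
$G(\theta_n\mu,\theta'_n\nu)\to p\in\F$. Then $\theta_n,\theta'_n\to0$
by continuity of $\pl^\pm$. By Corollary~\ref{cor:div}, a subsequence of
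$\theta'_n/\theta_n$ tends to some $t\in(0,\infty)$, and $p=M(\mu,t\nu)$
by Theorem~\ref{thm:main}(1).
\end{proof}

\section{The main estimate}\label{sec:main}

It remains to prove Proposition~\ref{prop:key}. Throughout this section
$G$ is quasifuchsian and not Fuchsian, and $d$ is the distance in
$\HH^3$. We begin with the upper bound on the average thickness.

\begin{lemma}\label{lem:upper}
Fix a side, and suppose that $b=i(\gamma,\pl^\pm)\le1/10$ and
$l_{\gamma^*}\ge2$. Then, integrating over one period of the axis
$\tilde\gamma^*$,
\[
 \int_{\gamma^*}d(z,\tilde\gamma^\pm)\,dz\le2b+8b^2\,l_{\gamma^*}.
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:expand}, by which
$2\le l\le2l_{\gamma^*}$. Let $h=d(o,\tilde\gamma^*)$. The matrix
$J=(2A-T\cdot\mathrm{Id})/\sqrt{4-T^2}$ has trace $0$ and determinant
$1$, and commutes with $A$. It is therefore the half-turn about
$\tilde\gamma^*$, and moves $o$ a distance $2h$. For any element of
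$SL(2,\CC)$, the squared moduli of the entries add up to twice the
hyperbolic cosine of the displacement of $o$. Also
$|J_{11}|^2=|J_{22}|^2\le1+|J_{12}J_{21}|$. Hence
\[
 4\sinh^2h=2\cosh2h-2\le(|J_{12}|+|J_{21}|)^2
 =\frac{4(|A_{12}|+|A_{21}|)^2}{|T^2-4|}.
\]
Since $l\ge2$ and $|T|\ge0.98\,e^{l/2}$, we have $|T^2-4|\ge e^l/4$.
So~\eqref{eq:off} gives
\[
 h\le\sinh h\le\int_0^lk(t)\,d\beta(t)+4b^2,\qquad
 k(t)=e^{-t}+e^{t-l}.
\]

Now move the base point. Extend $k$ to a continuous $l$-periodic
function, and let $c(s)$ be the arc length parametrisation of
$\tilde\gamma^\pm$. We have shown that
\[
 d(c(s),\tilde\gamma^*)\le\int_0^lk(t-s)\,d\beta(t)+4b^2
\]
for a dense set of $s$, and hence by continuity for all $s$. Since
$\int_0^lk\le2$,
\[
 \int_0^ld(c(s),\tilde\gamma^*)\,ds\le2b+4b^2l\le2b+8b^2l_{\gamma^*}.
\]
Let $z(s)$ be the orthogonal projection of $c(s)$ to $\tilde\gamma^*$.
As $s$ runs over $[0,l]$, the point $z(s)$ covers a full period of the
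axis with speed at most $1$, and
$d(z(s),\tilde\gamma^\pm)\le d(c(s),\tilde\gamma^*)$. The lemma follows.
\end{proof}

Next we show that there is little bending near a point where the core is
thin.

\begin{lemma}\label{lem:lower}
Given $R>0$, put $K_1=30e^{2R+10}$. Suppose that $x\in\C$ is within
distance $\delta\le1/K_1$ of both $\bch^+$ and $\bch^-$. If $g\in G$
represents a class $\alpha\in\SC$ and $d(x,gx)\le R$, then
$b(\alpha)\le K_1\delta$.
\end{lemma}

\begin{proof}
Put $r=R+5$ and $\eta=3e^{2r}\delta=K_1\delta/10\le1/10$. We shall show
that $i(\alpha,\pl^+)\le\pi\eta$. The same argument applies to $\pl^-$,
and $2\pi\eta\le K_1\delta$.

We use the hyperboloid model $\HH^3\subset\RR^{3,1}$. Let $V$ be the
closed future light cone together with its interior. For $v\in V$ and
$y\in\HH^3$ write $v(y)=-\langle y,v\rangle\ge0$. The component of $v$
orthogonal to $x$ has length at most $v(x)$. It follows that, for
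$v,v'\in V$,
\begin{equation}\label{eq:cone}
 e^{-d(x,y)}v(x)\le v(y)\le e^{d(x,y)}v(x),\qquad
 -\langle v,v'\rangle\le2\,v(x)\,v'(x).
\end{equation}
We describe a support plane by its outward unit normal $u$, so that
$\langle\cdot,u\rangle\le0$ on $\C$, and $|\langle y,u\rangle|$ is the
hyperbolic sine of the distance from $y$ to the plane.

\smallskip
\emph{Step 1: support planes near $x$ almost coincide.}
Choose support planes $u^\pm$ at points of $\bch^\pm$ within $\delta$ of
$x$. For any support plane $u$ of $\bch^+$, put $v_u=u+u^-$. The open
outer half-spaces of $u$ and $u^-$ are disjoint, because $\Omega^+$ and
$\Omega^-$ are disjoint. Hence $\langle u,u^-\rangle\le-1$, that is,
$\langle v_u,v_u\rangle\le0$. As $\langle x,v_u\rangle\le0$, we conclude
that $v_u\in V$. Note that $v_{u^+}(x)\le2\sinh\delta\le3\delta$.

Call $u$ \emph{near} if it touches $\bch^+$ at a point $y$ with
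$d(x,y)\le r$. In that case $\langle y,u\rangle=0$ and
$\langle y,u^+\rangle\le0$, so $v_u(y)\le v_{u^+}(y)$.
Using~\eqref{eq:cone} twice, we obtain
\begin{equation}\label{eq:near}
 v_u(x)\le e^{2r}v_{u^+}(x)\le\eta .
\end{equation}
If $u,u'$ are both near, then $u-u'=v_u-v_{u'}$, and so
\[
 2-2\langle u,u'\rangle=\langle v_u-v_{u'},v_u-v_{u'}\rangle
 \le-2\langle v_u,v_{u'}\rangle\le4\eta^2 .
\]
If $\langle u,u'\rangle\ge1$, the two outer half-spaces are nested, and
since both planes touch $\C$ they coincide. Otherwise the planes meet at
an exterior angle $\psi$ with $\cos\psi=\langle u,u'\rangle\ge1-2\eta^2$.
Then $\sin(\psi/2)\le\eta$, and so $\psi\le\pi\eta$.

\smallskip
\emph{Step 2: a short arc on $\bch^+$ representing $\alpha$.}
Choose $y$ in a flat piece of $\bch^+$ with $d(x,y)\le1$, and let $u$ be
the support plane at $y$. As $d(x,gy)\le R+1$, both $u$ and $gu$ are
near. Let $z=y\cosh1+u\sinh1$ be the point at distance $1$ from $y$
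along the outward normal. Then $d(x,z)\le2$, and by \eqref{eq:cone} and
\eqref{eq:near},
\[
 \langle z,gu\rangle=\langle z,u\rangle+v_u(z)-v_{gu}(z)
 \ge\sinh1-e^2\eta>0 .
\]
Thus $z$ lies in the outer half-spaces of both $u$ and $gu$, and the
path $[y,z]\cup[z,gy]$ avoids the interior of $\C$. Its length is at
most $R+4$. The nearest point retraction onto $\C$ does not increase
length, and takes this path to a path on $\bch^+$ from $y$ to $gy$.

The geodesic $\kappa$ of $\bch^+$ from $y$ to $gy$ therefore has length
at most $R+4$, and stays within distance $r$ of $x$. So all support
planes along $\kappa$ are near. By Step~1 and $(*)$, the bending measure
of $\kappa$ is at most $\pi\eta$. Since $\kappa$ projects to a loop in
the class $\alpha$, we get $i(\alpha,\pl^+)\le\pi\eta$.
\end{proof}

The loops to which we apply this come from a standard area argument.

\begin{lemma}\label{lem:loop}
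There is a constant $R$, depending only on the topology of $S$, such
that on any surface $p\in\F$, each point $x$ of a simple closed geodesic
lies on a loop of length at most $R$ whose free homotopy class is in
$\SC$.
\end{lemma}

\begin{proof}
We use the collar lemma and Bers' theorem~\cite[Chapters 4 and 5]{Bu}.
Call a point \emph{thin} if it lies on an essential loop of length at
most $\epsilon$. For a sufficiently small universal $\epsilon>0$, the
thin points form disjoint cusp neighbourhoods, which meet no simple
closed geodesic, and collars of simple closed geodesics. Each point of
such a collar lies on a loop of length at most $\epsilon$ homotopic to
its core. By Bers' theorem there is also a simple closed geodesic of
length at most $B=B(S)$. Let $Y$ be the union of this geodesic and the
collars. Each point of $Y$ lies on a loop of length at most
$\max(\epsilon,B)$ whose class is in $\SC$.

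The disks of radius $\epsilon/2$ about the points of a maximal
$\epsilon$-separated set of non-thin points are embedded and disjoint.
The area of $p$ is $2\pi|\chi(S)|$, so there are at most $N=N(S)$ of
these points. The disks of radius $\epsilon$ about them cover all the
non-thin points. Hence any connected set of non-thin points has diameter
at most $2N\epsilon$.

Join $x$ to $Y$ by a path which avoids the cusp neighbourhoods. Before
it first meets $Y$, this path contains no thin point. So $x$ is within
$2N\epsilon$ of $Y$, and we may take $R=4N\epsilon+\max(\epsilon,B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $R$ from Lemma~\ref{lem:loop} and the corresponding $K_1$ from
Lemma~\ref{lem:lower}, and put $K=8K_1$. Write $b=b(\gamma)$ and
\[
 \delta=\frac{2b}{l_{\gamma^*}}+8b^2 .
\]
The hypotheses give $b\le1/10$ and $\delta\le2b\le1/K_1$. Adding the
inequalities of Lemma~\ref{lem:upper} for the two sides, we see that the
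mean value of $d(z,\tilde\gamma^+)+d(z,\tilde\gamma^-)$ along $\gamma^*$
is at most $\delta$. So some point $x\in\tilde\gamma^+\subset\bch^+$ is
within $\delta$ of $\bch^-$.

Since $\gamma^+$ is a simple closed geodesic on $\bch^+/G$,
Lemma~\ref{lem:loop} gives an element $g\in G$, representing a class
$\alpha\in\SC$, with $d(x,gx)\le R$. By Lemma~\ref{lem:lower},
\[
 \sigma(G)\le b(\alpha)\le K_1\delta
 \le K\Bigl(\frac{b}{l_{\gamma^*}}+b^2\Bigr).\qedhere
\]
\end{proof}

\end{document}
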